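\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Best Constants in Eigenvalue Counting Bounds]{Best Constants in the Eigenvalue Counting Bounds for Krein--von Neumann and Friedrichs Extensions}
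\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{K,\Omega,2m}$ be the Krein--von Neumann extension of the $m$th power of a second-order elliptic operator with variable coefficients on a bounded open set $\Omega\subset\R^n$. Ashbaugh, Gesztesy, Laptev, Mitrea, and Sukhtaiev proved that
$$
N(\lambda;A_{K,\Omega,2m})\le C\,v_n(2\pi)^{-n}\sup_{\xi}\|\phi(\cdot,\xi)\|^2_{L^2(\Omega)}\,\lambda^{n/(2m)},\quad\lambda>0,
$$
with $C=(1+2m/(2m+n))^{n/(2m)}$, where $\phi$ denotes the distorted plane waves. Under the same hypotheses we lower this constant for all $n$ and $m$. In particular, the bound holds with $C=\exp(n/m^2)$.

For $n\ge2$ we prove matching lower bounds. The best constant exceeds $1$ by an amount comparable to $\min\{1,n/m^2\}$, and it tends to $e$ as $n/m^2\to\infty$. Thus the P\'olya-type bound with $C=1$ fails in this class of operators for every $m$. For $m=1$ we identify the best constant exactly, as the value of a one-dimensional variational problem. We also obtain, for every $m$, a bound with an explicit optimal constant that needs no eigenfunction expansion. The Friedrichs extension is treated in parallel.
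\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Let $S$ be a closed, densely defined, strictly positive operator in a complex Hilbert space. Krein \cite{Kr47} showed that its nonnegative self-adjoint extensions form an order interval, whose end points are the Krein--von Neumann extension $S_K$ and the Friedrichs extension $S_F$. Suppose $S_F$ has discrete spectrum. Then the number of eigenvalues of $S_K$, respectively $S_F$, in $(0,\lambda)$ is the largest dimension of a subspace of $\dom(S)$ on which
\begin{equation}\label{1.1}
\|Su\|^2-\lambda(u,Su),\quad\text{respectively}\quad(u,Su)-\lambda\|u\|^2,
\end{equation}
is negative definite. The first of these forms belongs to the abstract buckling problem (cf.\ \cite[Sect.~2]{AGLMS}).

In this paper $S$ acts on $W_0^{2m,2}(\Omega)$, with $\Omega\subset\R^n$ open and bounded, as
\begin{equation}\label{1.2}
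\tau_{2m}(a,b,q)=\bigg(\sum_{j,k=1}^n(-i\partial_j-b_j)a_{j,k}(-i\partial_k-b_k)+q\bigg)^m .
\end{equation}
We write $N_X(\lambda)$, $X\in\{K,F\}$, for the two counting functions. Assume that the realization $A$ of $\tau_2(a,b,q)$ in $L^2(\R^n)$ has an expansion in distorted plane waves $\phi$. Ashbaugh, Gesztesy, Laptev, Mitrea, and Sukhtaiev \cite[Theorems~4.3, 4.4]{AGLMS} proved that
\begin{equation}\label{1.3}
N_X(\lambda)\le C\,\frac{v_n}{(2\pi)^n}\sup_{\xi\in\R^n}\|\phi(\cdot,\xi)\|^2_{L^2(\Omega)}\,\lambda^{n/(2m)},\quad\lambda>0,
\end{equation}
where $v_n$ is the volume of the unit ball and $C$ equals, respectively,
\begin{equation}\label{1.4}
C^0_K(n,m)=\Big(1+\frac{2m}{2m+n}\Big)^{n/(2m)},\qquad C^0_F(n,m)=\Big(1+\frac{2m}{n}\Big)^{n/(2m)}.
\end{equation}
For powers of the Laplacian these bounds go back to \cite{GLMS} and \cite{La97}.

Our object is the smallest constant $C^*_X(n,m)$ for which \eqref{1.3} holds under the hypotheses of \cite{AGLMS}, restated below as Hypotheses \ref{h3.1} and \ref{h3.2}. For all $n,m\in\N$ we prove
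\begin{equation}\label{1.5}
C_K^*(n,m)<\min\big\{C^0_K(n,m),\,\exp(n/m^2)\big\}.
\end{equation}
For fixed $n$ the excess $C^0_K-1$ is of order $1/m$, so \eqref{1.5} gains a full power of $m$. No further power can be gained: for $n\ge2$,
\begin{equation}\label{1.6}
1+10^{-3}\min\{1,n/m^2\}\le C^*_K(n,m)\le C^*_F(n,m)\le\exp\big(c\min\{1,n/m^2\}\big)
\end{equation}
with an absolute constant $c$. Moreover, both best constants tend to $e$ as $n/m^2\to\infty$. For second-order operators and $n\ge2$ we find them exactly:
\begin{align}
C^*_K(n,1)&=\inf_{\beta:(0,1)\to\R}\ \frac n2\int_0^\infty\sup_{0<s<1}\frac{s(1-s)\,[1-\beta(s)(t-s)]_+}{s(1-s)+(t-s)^2}\;t^{(n/2)-1}\,dt,\label{1.7}\\
C^*_F(n,1)&=(1+2/n)^{n/2}.\label{1.8}
\end{align}
For instance, $1.07<C^*_K(2,1)<1.203$, whereas $C^0_K(2,1)=3/2$. The case \eqref{1.8} is the only one, for $n\ge2$, in which a constant in \eqref{1.4} is optimal.

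We do not determine the exact value of $C_X^*(n,m)$ for $m\ge2$, and our lower bounds do not cover $n=1$. They use nonconstant coefficients, so they say nothing about P\'olya's conjecture for the Laplacian.

The proofs in \cite{AGLMS}, \cite{GLMS}, \cite{La97} follow Berezin \cite{Be72} and Li and Yau \cite{LY83}. We use in addition that $A$ is local: if $u$ is a trial function in \eqref{1.1} and $P$ is a polynomial of degree at most $m$, then $P(A)u$ still vanishes outside $\Omega$. Section \ref{s2} exploits this abstractly. Section \ref{s3} describes the differential operators, and Section \ref{s4} contains the upper bounds, with a discussion of related work in Remark \ref{r4.4}. In Section \ref{s5} we construct operators that imitate finite Jacobi matrices. These yield the lower bounds in Section \ref{s6}, as well as the optimality, for every $m$, of the bound \eqref{4.2}, which needs no eigenfunction expansion. Appendix \ref{sA} treats the minimization problems that arise along the way.

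We close with some notation. Scalar products are linear in the second argument, $E_B(\cdot)$ is the spectral measure of a self-adjoint operator $B$, and $\|\cdot\|_{\mathcal B_1}$, $\|\cdot\|_{\mathcal B_2}$ are the trace and Hilbert--Schmidt norms. Functions on $\Omega$ are extended by zero, $\chi_\Omega$ is the characteristic function of $\Omega$, and $x_+=\max\{x,0\}$. The letter $c$ denotes positive constants that may change from line to line. Finally,
\begin{equation}\label{1.9}
\begin{gathered}
p_K(t)=t^m(t^m-1),\qquad p_F(t)=t^m-1,\\
\gamma=n/2,\qquad\cI(\Phi)=\gamma\int_0^\infty\Phi(t)\,t^{\gamma-1}\,dt .
\end{gathered}
\end{equation}

\section{Trace Bounds for the Abstract Problem}\label{s2}

This section contains two inequalities for the dimension of a negative subspace. Both rest on the following assumption.

\begin{hypothesis}\label{h2.1}
Let $m\in\N$, $X\in\{K,F\}$, and $p=p_X$. Let $B\ge0$ be self-adjoint, $\Pi$ an orthogonal projection, and $\cV\subset\dom(B^m)$ a finite-dimensional subspace such that $B^j\cV\subset\ran(\Pi)$ for $0\le j\le m$, and
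\begin{equation}\label{2.1}
\int_{[0,\infty)}p(t)\,d\|E_B(t)u\|^2<0,\quad u\in\cV\setminus\{0\}.
\end{equation}
\end{hypothesis}

Let $\zeta_1,\dots,\zeta_d$ be the zeros of $p$, repeated according to multiplicity, and fix $T>1$. Put $\kappa_j=(T-\zeta_j)^{1/2}$ with $\Re\kappa_j>0$, and
\begin{equation}\label{2.2}
h(\kappa)=\prod_{j=1}^d(\kappa_j+\kappa),\qquad P_T(T-\kappa^2)=\tfrac12\big[h(\kappa)+h(-\kappa)\big].
\end{equation}
The nonreal $\kappa_j$ occur in conjugate pairs, so all coefficients of $h$ are positive. Hence $P_T$ is a real polynomial of degree at most $d/2\le m$. It is positive on $(-\infty,T]$, and strictly decreasing there if $d\ge2$. Up to a change of variable, this is the classical Markov--Bernstein construction of weighted Chebyshev polynomials (see \cite{Ac56}). For $0\le t<T$ we define
\begin{equation}\label{2.3}
\Phi_{X,T}(t)=\bigg(\frac{1-\Theta(t)}{1+\Theta(t)}\bigg)^2,\qquad\Theta(t)=\prod_{j=1}^d\frac{\kappa_j-(T-t)^{1/2}}{\kappa_j+(T-t)^{1/2}},
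\end{equation}
and we set $\Phi_{X,T}(t)=0$ for $t\ge T$. Every factor of $\Theta(t)$ has modulus less than one.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1} and let $T>1$. Then
$$\dim(\cV)\le\tr\big(\Pi\,\Phi_{X,T}(B)\,\Pi\big).$$
\end{lemma}
\begin{proof}
For $t=T-\kappa^2$ one has $h(\kappa)h(-\kappa)=p(t)$. If $t\ge T$, then $\kappa$ is imaginary, and $P_T(t)^2=(\Re h(\kappa))^2\le|h(\kappa)|^2=p(t)$. If $t<T$, then $P_T(t)^2-p(t)=[h(\kappa)-h(-\kappa)]^2/4$, which means that
\begin{equation}\label{2.4}
\Phi_{X,T}(t)=1-p(t)/P_T(t)^2,\quad0\le t<T.
\end{equation}
Thus $\Phi_{X,T}P_T^2\ge P_T^2-p$ on $[0,\infty)$. For $u\in\cV\setminus\{0\}$ and $g=P_T(B)u$, condition \eqref{2.1} gives
$$
(g,\Phi_{X,T}(B)g)>\|g\|^2 .
$$
In particular $g\ne0$, so $P_T(B)\cV$ is a subspace of $\ran(\Pi)$ of dimension $\dim(\cV)$. Summing over an orthonormal basis of this subspace and using $\Phi_{X,T}\ge0$ completes the proof.
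\end{proof}

For $m=1$ one can use $\cV$ and $B\cV$ at the same time. Given any function $\beta:(0,1)\to\R$, put
\begin{equation}\label{2.5}
k_s(t)=1+\frac{(t-s)^2}{s(1-s)},\qquad\Psi_\beta(t)=\sup_{0<s<1}\frac{[1-\beta(s)(t-s)]_+}{k_s(t)},\quad t\ge0 .
\end{equation}
The function $\Psi_\beta$ is lower semicontinuous with values in $[0,\infty]$.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1} with $m=1$ and $X=K$. Then for every $\beta$,
$$\dim(\cV)\le\tr\big(\Pi\,\Psi_\beta(B)\,\Pi\big).$$
\end{lemma}
\begin{proof}
Let $B_\cV$ be the compression of $B$ to $\cV$, and let $\{u_i\}$ be an orthonormal basis of $\cV$ with $B_\cV u_i=s_iu_i$. Since $s_i^2\le\|Bu_i\|^2<s_i$, one has $0<s_i<1$. The vectors
$$
w_i=[s_i(1-s_i)]^{-1/2}(B-s_i)u_i
$$
lie in $\ran(\Pi)$ and are orthogonal to $\cV$. For $z_i\in\C$ and $u=\sum_iz_i[s_i(1-s_i)]^{-1/2}u_i$, condition \eqref{2.1} yields
$$
\Big\|\sum_iz_iw_i\Big\|^2=\|Bu\|^2-\|B_\cV u\|^2\le\big(u,(B_\cV-B_\cV^2)u\big)=\sum_i|z_i|^2 .
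$$
Therefore $\sum_i[(u_i,\cdot\,)u_i+(w_i,\cdot\,)w_i]\le\Pi$. The measure $\mu_i=\|E_B(\cdot)u_i\|^2$ is a probability measure with mean $s_i$, and so
\[
\tr(\Pi\Psi_\beta(B)\Pi)\ge\sum_i\int\Psi_\beta k_{s_i}\,d\mu_i\ge\sum_i\int[1-\beta(s_i)(t-s_i)]\,d\mu_i(t)=\dim(\cV).\qedhere
\]
\end{proof}

\section{Preliminaries on the Differential Operators}\label{s3}

Here we record the setting of \cite[Hypotheses~3.1, 4.1]{AGLMS} and the facts about it that we need.

\begin{hypothesis}\label{h3.1}
Let $m\in\N$ and let $\emptyset\ne\Omega\subset\R^n$ be open and bounded. Let $b\in[W^{2m-1,\infty}(\R^n)]^n$ be real-valued and $0\le q\in W^{2m-2,\infty}(\R^n)$. Let $a$ be a real, symmetric, uniformly positive definite matrix with entries in $C^{2m-1}(\R^n)$, equal to $I_n$ outside a ball.
\end{hypothesis}

By \cite[Theorem~3.2]{AGLMS}, $\tau_2(a,b,q)$ defines a self-adjoint operator $A\ge0$ on $W^{2,2}(\R^n)$, and $A^m$ is the realization of $\tau_{2m}(a,b,q)$ on $W^{2m,2}(\R^n)$. By \cite[Sect.~3]{AGLMS}, the restriction $S$ of $A^m$ to $W_0^{2m,2}(\Omega)$ is closed and strictly positive in $L^2(\Omega)$, and $S_F$ has form domain $W_0^{m,2}(\Omega)$. Hence $S_F$ has discrete spectrum and \eqref{1.1} applies. Also, $N_K\le N_F$ by \cite[Theorem~2.4]{AGLMS}. We call
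\begin{equation}\label{3.1}
\nu(\cdot)=\tr\big(\chi_\Omega E_A(\cdot)\chi_\Omega\big)
\end{equation}
the \emph{local spectral measure}.

\begin{hypothesis}\label{h3.2}
In addition to Hypothesis \ref{h3.1}, let $\phi:\R^n\times\R^n\to\C$ be such that
$$
(\mathbb Fu)(\xi)=(2\pi)^{-n/2}\int_{\R^n}u(x)\overline{\phi(x,\xi)}\,d^nx
$$
extends from compactly supported $u$ to a unitary operator in $L^2(\R^n)$, and $\mathbb FA\mathbb F^{-1}$ is multiplication by $|\xi|^2$. Assume also that $\sup_\xi\|\phi(\cdot,\xi)\|_{L^2(\Omega)}<\infty$.
\end{hypothesis}

Under Hypothesis \ref{h3.2}, Parseval's identity in $L^2(\Omega)$ gives, for Borel functions $\Phi\ge0$,
\begin{equation}\label{3.2}
\int\Phi\,d\nu=(2\pi)^{-n}\int_{\R^n}\Phi(|\xi|^2)\,\|\phi(\cdot,\xi)\|^2_{L^2(\Omega)}\,d^n\xi .
\end{equation}

\section{Upper Bounds for the Eigenvalue Counting Functions}\label{s4}

We begin with a bound that makes no assumption on the spectral type of $A$.

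\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h3.1}, and let $X\in\{K,F\}$, $T>1$, $\lambda>0$. Then
\begin{equation}\label{4.1}
N_X(\lambda)\le\int\Phi_{X,T}\big(\lambda^{-1/m}t\big)\,d\nu(t),
\end{equation}
and in particular,
\begin{equation}\label{4.2}
N_X(\lambda)\le\Big(\max_{0\le t\le1}\Phi_{X,T}(t)\Big)\,\nu\big([0,T\lambda^{1/m}]\big).
\end{equation}
If $m=1$ and $X=K$, one may replace $\Phi_{X,T}$ in \eqref{4.1} by any $\Psi_\beta$.
\end{theorem}
\begin{proof}
Let $B=\lambda^{-1/m}A$ and $\Pi=\chi_\Omega$. By \eqref{1.1}, there is a subspace $\cV\subset W_0^{2m,2}(\Omega)$ of dimension $N_X(\lambda)$ satisfying \eqref{2.1}. For $u\in\cV$ and $j\le m$, the function $A^ju$ is a combination of derivatives of $u$ of order at most $2m$, so it vanishes a.e.\ outside $\Omega$. Thus Lemmas \ref{l2.2} and \ref{l2.3} apply. For \eqref{4.2}, note that $\Phi_{X,T}\le1=\Phi_{X,T}(1)$ on $[1,\infty)$ by \eqref{2.4}.
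\end{proof}

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h3.2}. Then \eqref{1.3} holds with the constant
\begin{equation}\label{4.3}
C_X(n,m)=\inf_{T>1}\cI(\Phi_{X,T}).
\end{equation}
For all $n\in\N$, and with an absolute constant $c$, one has
\begin{align}
C_K(n,m)&<\min\big\{C_K^0(n,m),\exp(n/m^2)\big\},\quad m\ge1,\label{4.4}\\
C_F(n,m)&<\min\big\{C_F^0(n,m),\exp(c\,n/m^2)\big\},\quad m\ge2.\label{4.5}
\end{align}
If $m=1$ and $X=K$, then \eqref{1.3} also holds with $C=\inf_\beta\cI(\Psi_\beta)$.
\end{theorem}
\begin{proof}
Insert \eqref{3.2} into \eqref{4.1} and use
$$
\int_{\R^n}\Phi\big(\lambda^{-1/m}|\xi|^2\big)\,d^n\xi=v_n\lambda^{n/(2m)}\cI(\Phi).
$$
The estimates \eqref{4.4} and \eqref{4.5} are proved in Lemma \ref{lA.1}.
\end{proof}

\begin{remark}\label{r4.3}
Take $\beta(s)=x[s(1-s)]^{-1/2}$ with $x>0$, and put $y=(t-s)[s(1-s)]^{-1/2}$. The quotient in \eqref{2.5} becomes $(1-xy)_+/(1+y^2)$. For $t>1$ one has $y\ge2[t(t-1)]^{1/2}$, since $t-s=t(1-s)+(t-1)s$. Hence
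$$
\cI(\Psi_\beta)\le\frac{1+(1+x^2)^{1/2}}2+\gamma\int_1^\infty\frac{\big[1-2x[t(t-1)]^{1/2}\big]_+}{(2t-1)^2}\,t^{\gamma-1}\,dt .
$$
For $n=2$ the right-hand side equals $1+\frac12[(1+x^2)^{1/2}-x\operatorname{arsinh}(1/x)]$, which is less than $1.203$ at $x=2/3$. On the other hand, for arbitrary $\beta$ one may choose $s=t$ on $(0,0.6)$ and $s=0.9$ on $(0.6,1.2)$. For $n=2$ this gives $\cI(\Psi_\beta)\ge0.6+0.15\pi>1.07$. \hfill$\diamond$
\end{remark}

\begin{remark}\label{r4.4}
Bessel's inequality has been applied to derivatives of trial functions before. For the buckling problem see Buoso, Luzzini, Provenzano, and Stubbe \cite{BLPS}, who build on work of Levine and Protter. Wang and Xie \cite{WX1}, \cite{WX2} use gradients of eigenfunctions to lower the constant $(1+2/n)^{n/2}$ for the Dirichlet Laplacian. The orthogonal splitting in Lemma \ref{l2.3} resembles their splitting of gradients in \cite{WX2}. In the plane, Speciel \cite{Sp} lowers that constant to $3/2$, and Tang and Wang \cite{TW} obtain P\'olya's constant $1$ for bounded simply connected domains. By \eqref{1.8}, none of these three improvements extends to the operators of Hypothesis \ref{h3.2}.

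The earlier optimality result closest to ours is that of Frank, Loss, and Weidl \cite{FLW}. They show that the factor $2$ cannot be lowered in the plane in the presence of a constant magnetic field. Their bound involves $|\Omega|$, and the Landau Hamiltonian does not satisfy Hypothesis \ref{h3.2}. \hfill$\diamond$
\end{remark}

\section{Examples Built from Jacobi Matrices}\label{s5}

Throughout this section $n\ge2$. All examples have $b=q=0$ and smooth $a$, and $\Omega$ is a finite union of balls.

\begin{example}\label{e5.1}
A \emph{cell} is a pair $(\rho,\Omega)$, where $\Omega$ is an open ball centered at $0$, and $\rho>0$ is smooth, radial, constant near $0$, and equal to $1$ near infinity, with $\int(\rho-1)\,d^nx=0$. We associate with it the operator
$$
L=-\rho^{-1}\nabla\cdot\rho\nabla\quad\text{in }L^2(\R^n;\rho\,d^nx).
$$
\end{example}

This operator has two other realizations. First,
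$$
\Xi(x)=\bigg(n\int_0^{|x|}\rho(r)r^{n-1}\,dr\bigg)^{1/n}\frac x{|x|}
$$
is a diffeomorphism with Jacobian $\rho$ that equals the identity outside a ball. The unitary map $u\mapsto u\circ\Xi^{-1}$ carries $L$ into $A=-\nabla\cdot a\nabla$ with $a=(D\Xi\,D\Xi^{\top})\circ\Xi^{-1}$, and Hypothesis \ref{h3.1} holds for the ball $\Xi(\Omega)$.

Second, $u\mapsto\rho^{1/2}u$ carries $L$ into $H=-\Delta+V$, where $V=\rho^{-1/2}\Delta\rho^{1/2}\in C_0^\infty(\R^n)$. Such an operator has no positive eigenvalues \cite{Ka59} and no singular continuous spectrum, and its absolutely continuous part is diagonalized by the solutions of
\begin{equation}\label{5.1}
\phi(\cdot,\xi)=e_\xi-R(|\xi|)V\phi(\cdot,\xi),\qquad e_\xi(x)=e^{i\xi\cdot x},\quad\xi\ne0
\end{equation}
(see \cite{Ag75}). Here $R(k)$ is convolution with the outgoing fundamental solution $G_k$ of $-\Delta-k^2$, and we put $\phi(\cdot,0)=0$. Since $L\ge0$ and $\ker(L)=\{0\}$, the transform $\mathbb F$ is unitary.

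The counting functions, the measure $\nu$, and the norms $\|\phi(\cdot,\xi)\|_{L^2(\Omega)}$ are the same in all three realizations. By rotation invariance,
$$
f(|\xi|^2)=v_n(2\pi)^{-n}\|\phi(\cdot,\xi)\|^2_{L^2(\Omega)}
$$
depends only on $|\xi|$. We call $f$ the \emph{profile} of the cell. By \eqref{3.2},
\begin{equation}\label{5.2}
d\nu(t)=f(t)\,\gamma t^{\gamma-1}\,dt .
\end{equation}
Dilating a cell by the factor $s^{-1/2}$ replaces $L$ by $sL$, up to unitary equivalence, and replaces $f$ by $f_s(t)=s^{-\gamma}f(t/s)$.

The next lemma rests on the fact that the profiles of distant cells add up.

\begin{lemma}\label{l5.2}
Every profile extends continuously to $[0,\infty]$. If $f^{(1)},\dots,f^{(M)}$ are profiles of cells each satisfying $N_X(1)\ge1$, then
\begin{equation}\label{5.3}
M\le C_X^*(n,m)\,\sup_{t>0}\sum_{j=1}^Mf^{(j)}(t).
\end{equation}
\end{lemma}
\begin{proof}
Let $(\rho_j,\Omega_j)$ be the cells and $\phi_j$ their distorted plane waves. Choose a ball $Y_0$, centered at $0$, that contains all $\Omega_j$ and the supports of all $\rho_j-1$. For large $D$ put $x_j=(jD,0,\dots,0)$ and
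$$
\rho=1+\sum_j\big(\rho_j(\cdot-x_j)-1\big),\quad\Omega=\bigcup_j(\Omega_j+x_j),\quad Y=\bigcup_j(Y_0+x_j).
$$
Both realizations described above remain available, with $\Xi$ defined on each ball of $Y$ separately. Trial functions in different cells have disjoint supports, so $N_X(1)\ge M$. Thus \eqref{5.3} follows once we show that
\begin{equation}\label{5.4}
\lim_{D\to\infty}\ \sup_{\xi\ne0}\big\|\phi(\cdot+x_j,\xi)-e^{i\xi\cdot x_j}\phi_j(\cdot,\xi)\big\|_{L^2(Y_0)}=0 .
\end{equation}

Write $k=|\xi|$. The uniform Sobolev inequality (\cite{KRS}; see also \cite{Fr11}, which includes $n=2$) states that $\|R(k)\|_{L^r\to L^{r'}}\le ck^{-2/(n+1)}$ for $r=2(n+1)/(n+3)$. By H\"older's inequality, $\|\chi_YR(k)\chi_Y\|\le ck^{-2/(n+1)}$ in $L^2$, with $c$ independent of $D$. Hence \eqref{5.1} gives $\|\phi(\cdot,\xi)-e_\xi\|_{L^2(Y)}\to0$ as $k\to\infty$, uniformly in $D$. The same holds for each $\phi_j$. So the profiles have limits at infinity, and it suffices to prove \eqref{5.4} for $0<k\le k_0$, with $k_0$ arbitrary but fixed.

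For such $k$, the representation of $G_k$ by Hankel functions shows that
\begin{equation}\label{5.5}
k|G_k(x)|+|\nabla G_k(x)|\le c\big(|x|^{1-n}+|x|^{(1-n)/2}\big).
\end{equation}
It also shows that $kG_k\to0$ and $\nabla G_k\to\nabla G_0$ pointwise as $k\downarrow0$, where $G_0$ is the fundamental solution of $-\Delta$. Write $\phi(\cdot,\xi)=\rho^{1/2}v$ and $g=\nabla\ln\rho\cdot\nabla v\in L^2(Y)$. Then $(-\Delta-k^2)v=g$ and $v-e_\xi$ is outgoing, so
\begin{equation}\label{5.6}
v=e_\xi+R(k)g,\qquad g-\nabla\ln\rho\cdot\nabla R(k)g=\nabla\ln\rho\cdot\nabla e_\xi .
\end{equation}

For a single cell, $Z_j(k)=\nabla\ln\rho_j\cdot\nabla R(k)$ is compact in $L^2(Y_0)$ and norm continuous in $k\in[0,k_0]$. We claim that $I-Z_j(k)$ is injective. If $g=Z_j(k)g$, then $w=G_k*g$ solves $\nabla\cdot\rho_j\nabla w+k^2\rho_jw=0$. For $k>0$, $w$ is outgoing, so it vanishes by Rellich's theorem and unique continuation. For $k=0$, the flux of $\nabla w$ through large spheres is zero. Hence $\int g\,d^nx=0$, so that $w=O(|x|^{1-n})$ and $\nabla w=O(|x|^{-n})$, and integration by parts gives $\nabla w=0$. In both cases $g=0$.

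Consequently $(I-Z_j(k))^{-1}$ is bounded and continuous on $[0,k_0]$, and the solution $g_j$ of \eqref{5.6} for the $j$th cell is $O(k)$. It follows that $f^{(j)}$ is continuous on $(0,\infty)$ and has a limit at $0$.

Finally, view the second equation in \eqref{5.6} as a system in $\bigoplus_jL^2(Y_0+x_j)$. Its diagonal blocks are $I-Z_j(k)$, and its other blocks are $O(D^{(1-n)/2})$ by \eqref{5.5}. Therefore
$$
\big\|g(\cdot+x_j)-e^{i\xi\cdot x_j}g_j\big\|_{L^2(Y_0)}\le ckD^{(1-n)/2}.
$$
Inserting this into the first equation in \eqref{5.6} and using \eqref{5.5} again proves \eqref{5.4}.
\end{proof}

We now describe the local spectral measures that our cells will approximate.

\begin{definition}\label{d5.3}
Let $t_0,\dots,t_{m+1}>0$ be distinct, put $\ell_i=\prod_{k\ne i}(t_i-t_k)^{-1}$, and let $\theta_0,\dots,\theta_{m+1}>0$ have sum one. If
\begin{equation}\label{5.7}
\sum_{i=0}^{m+1}p_X(t_i)\,\ell_i^2/\theta_i<0,
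\end{equation}
we call $\nu_0=\sum_i(1-\theta_i)\delta_{t_i}$ an \emph{$X$-test measure}.
\end{definition}

By Lagrange interpolation,
\begin{equation}\label{5.8}
\sum_{i=0}^{m+1}\ell_iP(t_i)=0\quad\text{for all polynomials $P$ of degree at most $m$.}
\end{equation}
The following construction combines Stieltjes strings \cite{GK} with the degeneration of a differential operator to a weighted graph, a device familiar from \cite{CdV}.

\begin{lemma}\label{l5.4}
Let $\nu_0$ be an $X$-test measure. There is a sequence of cells, indexed by $\eta\downarrow0$, with $N_X(1)\ge1$, whose local spectral measures $\nu_\eta$ satisfy
\begin{align}
&\int g\,d\nu_\eta\to\int g\,d\nu_0\quad\text{for continuous, compactly supported $g$ on $[0,\infty)$},\label{5.9}\\
&\nu_\eta([0,t])\le c\min\{1,t^{2n}\}+\varepsilon_\eta t^{n/2},\quad t>0,\label{5.10}
\end{align}
where $\varepsilon_\eta\to0$ and $c$ is independent of $\eta$ and $t$.
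\end{lemma}
\begin{proof}
\emph{Step 1: a string.} In $L^2(\sum_i\theta_i\delta_{t_i})$, list the orthonormal polynomials by decreasing degree and with alternating signs, and call them $\epsilon_0,\dots,\epsilon_{m+1}$. In this basis, multiplication by $t$ is a positive definite tridiagonal matrix $J$ with $J_{j,j+1}<0$. The vector $\epsilon_{m+1}$ is constant, and by \eqref{5.8}, $\epsilon_0$ is a multiple of the function $t_i\mapsto\ell_i/\theta_i$. Hence
\begin{equation}\label{5.11}
(\epsilon_0,p_X(J)\epsilon_0)<0,\qquad\sum_{j=0}^m(\epsilon_j,g(J)\epsilon_j)=\int g\,d\nu_0 .
\end{equation}
The vector $\psi=J^{-1}\epsilon_{m+1}$ has positive entries, as the Neumann series for $(c-(c-J))^{-1}$ with large $c$ shows. Put $M_j=\psi_j^2$, $\sigma_j=-J_{j,j+1}\psi_j\psi_{j+1}$ for $j\le m$, and $\sigma_{m+1}=\psi_{m+1}$. Expanding the squares gives
\begin{equation}\label{5.12}
(y,Jy)=\sum_{j=0}^{m+1}\sigma_j|z_j-z_{j+1}|^2,\quad z_j=M_j^{-1/2}y_j,\quad z_{m+2}=0 .
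\end{equation}
This identity persists if all $M_j$ and $\sigma_j$ are multiplied by one positive factor.

\emph{Step 2: the weight.} For $0\le j\le m+1$ let
$$
\cW_j=\{2j\le|x|\le2j+1\},\qquad\cS_j=\{2j-\tfrac12<|x|<2j+\tfrac32\}.
$$
Let $\cW_{m+2}=\{|x|\ge2m+4\}$ and $\Omega=\{|x|<2m+\frac32\}$. Choose a smooth radial $\omega$ with values in $[0,1]$ that vanishes exactly on $\bigcup_j\cW_j$. On each gap $2j+1<|x|<2j+2$, let it equal $1$ exactly on the middle third and be monotone on the other two thirds. After making the common factor in Step 1 small, we can choose a smooth radial $\rho_0$ with $0<\rho_0\le1$, constant near $0$ and equal to $1$ near infinity, such that
$$
\int_{\cW_j}\rho_0\,d^nx=M_j,\qquad\int_{2j+4/3}^{2j+5/3}\frac{dr}{nv_nr^{n-1}\rho_0(r)}=\frac1{\sigma_j},\quad0\le j\le m+1 .
$$
For $0<\eta<1/e$ put $\rho=\rho_0\eta^{\omega}+\alpha_\eta\rho_1$. Here $\rho_1\ge0$ is a fixed nonzero radial test function supported in $\cW_{m+2}$, and the bounded numbers $\alpha_\eta\ge0$ are determined by $\int(\rho-1)\,d^nx=0$. Our cell is $(\rho,\Omega)$ dilated by $\eta^{1/2}$. Equivalently, we keep $(\rho,\Omega)$ and work with $A_\eta=\eta^{-1}L$.

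Below, $\|\cdot\|$ is the norm of $L^2(\rho\,d^nx)$, all constants are independent of $\eta$, and
$$
\fd(u,w)=\int\rho\,\nabla\overline u\cdot\nabla w\,d^nx,\quad\fd(u)=\fd(u,u),\quad\|u\|_+^2=\eta^{-1}\fd(u)+\|u\|^2 .
$$
By dominated convergence,
$$
\|\chi_{\cS_j}\|^2\to M_j,\qquad\frac1{\sigma_j(\eta)}:=\int_{2j+1}^{2j+2}\frac{\eta\,dr}{nv_nr^{n-1}\rho(r)}\to\frac1{\sigma_j}.
$$
Let $e_j=\chi_{\cS_j}/\|\chi_{\cS_j}\|$, and let $U$ be the isometry on $\C^{m+2}$ with $U\epsilon_j=e_j$.

\emph{Step 3: convergence to $J$.} For $u\in W^{1,2}(\R^n)$,
\begin{align}
&\|\chi_{\cS_j}u-(e_j,u)e_j\|^2\le c\,\fd(u),\label{5.13}\\
&\|u\|^2\le c\,\eta^{-1}\fd(u)+c\,\|\chi_{\cW_{m+2}}u\|^2 .\label{5.14}
\end{align}
To get \eqref{5.13}, apply the Poincar\'e and trace inequalities on $\cW_j$, where $\rho=\rho_0$. Then integrate $\partial_ru$ along rays from $\partial\cW_j$ to $x\in\cS_j\setminus\cW_j$, noting that $\rho(x)\le c\rho(x')$ at every point $x'$ passed. Inequality \eqref{5.14} follows from the unweighted Poincar\'e inequality and $\eta/c\le\rho\le c$.

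Given $y\in\C^{m+2}$, let $h_y$ be the continuous radial function that equals $z_j$ on $\cW_j$, with $z_j$ as in \eqref{5.12}, and solves $Lh_y=0$ on the gaps. It is uniformly bounded, so $\|h_y-Uy\|\to0$. If $\langle u\rangle_r$ denotes the mean of $u$ over $|x|=r$, then
$$
\eta^{-1}\fd(h_y,u)=\sum_{j=0}^{m+1}\sigma_j(\eta)\,\overline{(z_j-z_{j+1})}\,\big(\langle u\rangle_{2j+1}-\langle u\rangle_{2j+2}\big).
$$
On the spheres bounding $\cW_j$, $j\le m+1$, \eqref{5.13} and the trace inequality give $\langle u\rangle_r=(e_j,u)/\|\chi_{\cS_j}\|+O(\fd(u)^{1/2})$. Integrating $\partial_r|\langle u\rangle_r|^2$ over $r>2m+4$ gives $|\langle u\rangle_{2m+4}|^2\le c\|u\|\,\fd(u)^{1/2}$. Thus, by \eqref{5.12},
\begin{equation}\label{5.15}
\eta^{-1}\fd(h_y,u)=(UJy,u)+o(1)\|u\|_+,\quad\text{uniformly in }u .
\end{equation}
This implies $\|h_y-(A_\eta+I)^{-1}U(J+I)y\|_+\to0$, and hence $(A_\eta+I)^{-1}U-U(J+I)^{-1}\to0$. By the Stone--Weierstrass theorem, for $g$ as in \eqref{5.9},
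\begin{equation}\label{5.16}
\|g(A_\eta)U-Ug(J)\|\to0 .
\end{equation}

\emph{Step 4: a trial function.} Let $G$ be the inverse of the Dirichlet realization of $A_\eta$ on $\Omega$. By \eqref{5.14}, $\|G\|\le c$. The span of $e_0,\dots,e_m$ contains a unit vector $w$ satisfying the $m$ linear conditions $(\chi_\Omega,G^jw)=0$, $0\le j<m$. Put $u^{(j)}=G^{m-j}w$ for $0\le j\le m$.

For $j<m$, the function $u^{(j)}$ is radial, vanishes on $\partial\Omega$, and has zero flux through $\partial\Omega$. Hence its extension by zero lies in $W^{2,2}(\R^n)$, and $A_\eta u^{(j)}=u^{(j+1)}$. So $u^{(0)}\in W^{2m,2}(\R^n)$, and since $\Omega$ is a ball, $u^{(0)}\in W_0^{2m,2}(\Omega)$.

The norms $\|u^{(j)}\|_+$, $j<m$, are bounded. By \eqref{5.13} and the choice of $w$, one has $u^{(j)}-UU^*u^{(j)}\to0$ for all $j\le m$. Along a subsequence, $U^*u^{(j)}\to y^{(j)}$. The last coordinate of each $y^{(j)}$ vanishes, $\|y^{(m)}\|=1$, and \eqref{5.15} gives $y^{(j)}=J^jy^{(0)}$. If the last nonzero coordinate of $y^{(0)}$ had index $k\ge1$, then the last coordinate of $J^{m+1-k}y^{(0)}$ would be nonzero. So $y^{(0)}$ is a nonzero multiple of $\epsilon_0$. The relevant form in \eqref{1.1}, with $\lambda=1$ and $u=u^{(0)}$, therefore tends to $(y^{(0)},p_X(J)y^{(0)})<0$. Thus $N_X(1)\ge1$ for small $\eta$ in the subsequence.

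\emph{Step 5: bounded and high energies.} Let $Q=\chi_\Omega-\sum_{j\le m}(e_j,\cdot\,)e_j$, an orthogonal projection, and let $\Lambda=|\ln\eta|$. By \eqref{5.13}, $\|Qe^{-\tau L}\|\le c\min\{1,\tau^{-1/2}\}$. Since $|V|\le c\Lambda^2$, the kernel of $e^{-\tau H}$ is at most $c$ times the free heat kernel for $\tau\le\Lambda^{-2}$. For such $\tau$,
$$
\|\chi_\Omega e^{-\tau H}\|_{\mathcal B_1}\le\big\|\chi_\Omega e^{-\tau H/2}(1+|x|)^n\big\|_{\mathcal B_2}\big\|(1+|x|)^{-n}e^{-\tau H/2}\big\|_{\mathcal B_2}\le c\tau^{-n/2}.
$$
The left-hand side decreases in $\tau$, so it is at most $c(\tau^{-n/2}+\Lambda^n)$ for all $\tau>0$. Therefore
\begin{equation}\label{5.17}
\|Qe^{-\tau L}\|^2_{\mathcal B_2}\le\|Qe^{-\tau L}\|\,\|\chi_\Omega e^{-\tau L}\|_{\mathcal B_1}\le c\big(\tau^{-n/2}+\Lambda^n\tau^{-1/2}\big).
\end{equation}
Taking $\tau=(\eta t)^{-1}$ yields
$$
\tr\big(QE_{A_\eta}([0,t])Q\big)\le c\big[(\eta t)^{n/2}+\Lambda^n(\eta t)^{1/2}\big].
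$$
Together with \eqref{5.11} and \eqref{5.16}, this proves \eqref{5.9}. It also proves \eqref{5.10} for $t\ge1$.

\emph{Step 6: low energies.} We use Nash's argument \cite{Na58}. Splitting the Fourier integral at $|\xi|^2=1/r$ gives, for $r>0$,
$$
\|u\|_{L^2}^2\le r\|\nabla u\|_{L^2}^2+cr^{-n/2}\|u\|_{L^1}^2
$$
on $\R^n$. The same inequality holds on $\cW_{m+2}$ with another $c$. Indeed, one extends $u$ inward by subtracting its mean over a collar, reflecting, cutting off, and restoring the mean; this changes $\|\nabla u\|_{L^2}$ and $\|u\|_{L^1}$ by bounded factors. With \eqref{5.14} one finds $c_0\ge1$ such that
$$
\|u\|^2\le r\,\fd(u)+cr^{-n/2}\|u\|^2_{L^1(\rho\,d^nx)},\quad r\ge c_0/\eta .
$$
Apply this to the heat kernel $u=e^{-\tau L}(x,\cdot)$, whose $L^1(\rho\,d^nx)$-norm is at most one, with $r=\tau/n$. Then integrate over $x\in\Omega$ against $\rho$. For $\Gamma(\tau)=\|\chi_\Omega e^{-\tau L}\|^2_{\mathcal B_2}$ the result is
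$$
\Gamma(\tau)\le-\frac{\tau}{2n}\Gamma'(\tau)+c\tau^{-n/2},\quad\tau\ge\tau_1:=nc_0/\eta ,
$$
that is, $(\tau^{2n}\Gamma)'\le c\tau^{(3n/2)-1}$. Since $\Gamma(\tau_1)\le c$ by \eqref{5.17}, it follows that $\Gamma(\tau)\le c(\eta\tau)^{-2n}+c\tau^{-n/2}$ for $\tau\ge\tau_1$. Taking $\tau=(\eta t)^{-1}$ proves \eqref{5.10} for $t\le1/(nc_0)$. The remaining values of $t$ follow from the case $t=1$ by monotonicity.
\end{proof}

\section{The Best Constants}\label{s6}

We now turn the examples into lower bounds. Call a continuous function $\Phi:(0,\infty)\to[0,\infty)$ \emph{$X$-admissible} if $\cI(\Phi)<\infty$ and $\int\Phi\,d\nu_0\ge1$ for every $X$-test measure $\nu_0$.

\begin{lemma}\label{l6.1}
For $n\ge2$, $m\in\N$, and $X\in\{K,F\}$,
$$C_X^*(n,m)\ge\inf\{\cI(\Phi)\,|\,\Phi\text{ is $X$-admissible}\}.$$
\end{lemma}
\begin{proof}
Write $C^*=C_X^*(n,m)$. Let $\mathcal C\subset C([0,\infty])$ be the closed convex hull of the profiles of all cells with $N_X(1)\ge1$. Cells may be repeated in Lemma \ref{l5.2}, so every element of $\mathcal C$ has norm at least $1/C^*$. By the Hahn--Banach theorem there is a real measure $\mu$ on $[0,\infty]$, of total variation one, with $\int f\,d\mu\ge1/C^*$ for all $f\in\mathcal C$. These $f$ are nonnegative, so we may replace $\mu$ by $|\mu|$.

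Fix $0<\varepsilon<1/2$ and a continuous $\chi\ge0$, supported in $(1-\varepsilon,1)$, with $\int\chi(s)\,ds/s=1$. Consider a cell with $N_X(1)\ge1$, profile $f$, and local spectral measure $\nu$. Replacing $L$ by $sL$ with $s<1$ lowers the eigenvalues, so $f_s\in\mathcal C$. The map $s\mapsto f_s$ is norm continuous. Hence, by \eqref{5.2}, $\mathcal C$ contains the function
$$
\int\chi(s)f_s(t)\,\frac{ds}s=\frac1{\gamma t^\gamma}\int\chi(t/\tau)\,d\nu(\tau)=:f[\nu](t).
$$

Now let $\nu_0$ be an $X$-test measure, and let $\nu_\eta$ be as in Lemma \ref{l5.4}. By \eqref{5.9}, $f[\nu_\eta]\to f[\nu_0]$ uniformly on compact subsets of $(0,\infty)$. By \eqref{5.10},
$$
f[\nu_\eta](t)\le ct^{-\gamma}\min\{1,t^{2n}\}+c\varepsilon_\eta,
$$
so the convergence is uniform on $[0,\infty]$. Thus $f[\nu_0]\in\mathcal C$. The continuous function
$$
\Phi(\tau)=C^*\int_{(0,\infty)}\frac{\chi(t/\tau)}{\gamma t^\gamma}\,d\mu(t)
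$$
therefore satisfies $\int\Phi\,d\nu_0=C^*\int f[\nu_0]\,d\mu\ge1$. Moreover,
$$
\cI(\Phi)\le C^*\int\chi(s)s^{-\gamma}\,\frac{ds}s\le C^*(1-\varepsilon)^{-\gamma}.
$$
It remains to let $\varepsilon\downarrow0$.
\end{proof}

\begin{theorem}\label{t6.2}
Let $n\ge2$ and $m\in\N$.\\
$(i)$ The inequalities \eqref{1.6} hold. In particular, \eqref{1.3} fails with $C=1$.\\
$(ii)$ $C_K^*(n,m)\to e$ and $C^*_F(n,m)\to e$ as $n/m^2\to\infty$.\\
$(iii)$ $C_K^*(n,1)=\inf_\beta\cI(\Psi_\beta)$ and $C_F^*(n,1)=(1+2/n)^{n/2}$.
\end{theorem}
\begin{proof}
One has $C_K^*\le C_F^*\le C_F^0<e$. The other upper bounds are contained in Theorem \ref{t4.2}. The lower bounds follow from Lemma \ref{l6.1}, combined with Lemma \ref{lA.2} for $(i)$ and $(ii)$, and with Lemma \ref{lA.3} for $(iii)$.
\end{proof}

The same examples show that the polynomial $P_T$ is exactly the right one for \eqref{4.2}, at every order.

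\begin{theorem}\label{t6.3}
Let $n\ge2$, $m\in\N$, $T>1$, and $X=K$. Under Hypothesis \ref{h3.1}, the constant $\max_{[0,1]}\Phi_{K,T}$ in \eqref{4.2} is the best possible.
\end{theorem}
\begin{proof}
Fix $T'>T$ and $t_0,\varepsilon\in(0,1)$, and form $h$ and $P=P_{T'}$ as in \eqref{2.2}. As $k$ runs through $[0,\infty)$, $\arg h(ik)$ increases from $0$ towards $m\pi$. Moreover, $P=p_K^{1/2}\cos\arg h(ik)$ at the point $T'+k^2$. Hence there are $T'=t_1<\dots<t_{m+1}$ with
$$
(-1)^{i-1}P(t_i)\ge(1-\varepsilon)\,p_K(t_i)^{1/2}.
$$
Put $w_i=|\ell_i|\,p_K(t_i)^{1/2}$ for $i\ge1$, and $w=\sum_{i\ge1}w_i$. The $\ell_i$ alternate in sign, so \eqref{5.8} gives $(1-\varepsilon)w\le|\ell_0|P(t_0)$.

With $\theta_i=(1-\theta_0)w_i/w$ for $i\ge1$, the sum in \eqref{5.7} equals $\ell_0^2p_K(t_0)/\theta_0+w^2/(1-\theta_0)$. By \eqref{2.4}, it is negative whenever
$$
1<(1-\theta_0)^{-1}<1+(1-\varepsilon)^2\big(\Phi_{K,T'}(t_0)-1\big).
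$$
Lemma \ref{l5.4} then provides cells with $N_K(1)\ge1$ and $\nu_\eta([0,T])\to1-\theta_0$. Letting $\varepsilon\downarrow0$, we see that any valid constant is at least $\Phi_{K,T'}(t_0)$. Now let $T'\downarrow T$ and take the supremum over $t_0$.
\end{proof}

\appendix
\section{Some Minimization Problems}\label{sA}

We first estimate the infimum \eqref{4.3} from above, and then estimate the infimum in Lemma \ref{l6.1} from below. By \cite[Sect.~4, Appendix~A]{AGLMS},
\begin{equation}\label{A.1}
C_X^0(n,m)=\min_{\alpha>0}\cI\big([1-p_X/\alpha]_+\big)<e .
\end{equation}

\begin{lemma}\label{lA.1}
The inequalities \eqref{4.4} and \eqref{4.5} hold.
\end{lemma}
\begin{proof}
Let $\alpha$ be the minimizer in \eqref{A.1}. The number $P_T(1)=h((T-1)^{1/2})/2$ is continuous in $T$, tends to $0$ as $T\downarrow1$, and tends to $\infty$ as $T\to\infty$. Choose $T$ with $P_T(1)^2=\alpha$. Since $\deg p_X\ge2$, one has $P_T^2>\alpha$ on $(0,1)$, where $p_X<0$, and $P_T^2<\alpha$ on $(1,T)$, where $p_X>0$. By \eqref{2.4}, $\Phi_{X,T}\le[1-p_X/\alpha]_+$, with strict inequality on $(0,1)$. Hence $C_X<C_X^0$.

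Next let $X=K$ and $T=\cosh^2(1/m)$. Write $t=T/\cosh^2s$, so that $t<1$ means $s>1/m$. Each of the $m$ zeros $\zeta_j=0$ contributes the factor $e^{-2s}$ to $\Theta(t)$. Thus
$$
\Phi_{K,T}(t)\le\coth^2(ms)=1+\sinh^{-2}(ms).
$$
Also $\Phi_{K,T}\le1$ on $[1,T]$, and $\gamma t^{\gamma-1}|dt|\le nT^\gamma s\,ds$. Therefore
$$
\cI(\Phi_{K,T})\le\cosh^n(1/m)\bigg(1+\frac n{m^2}\int_1^\infty\frac{r\,dr}{\sinh^2r}\bigg)<e^{n/m^2},
$$
because $\cosh x\le e^{x^2/2}$ and the integral equals $\coth1-\ln(2\sinh1)<1/2$.

Finally let $X=F$. By \eqref{A.1} we may assume $m\ge18$. Put $M=m/9$, $T=(1-M^{-2})^{-1}$, and $t=T(1-x^2)$. At least $m/3$ of the zeros satisfy $\Re\zeta_j\le0$. For these, $\Re\kappa_j\ge T^{1/2}$ and $|\kappa_j|^2\le2T$, so the corresponding factor of $\Theta(t)$ has modulus at most $e^{-2x/3}$. Hence $|\Theta(t)|\le e^{-2Mx}$. Using $\sinh^2r\ge r^4/3$, we obtain as before
\[
\cI(\Phi_{F,T})\le T^\gamma\bigg(1+n\int_{1/M}^1\frac{x\,dx}{(1-x^2)^{1/2}\sinh^2(Mx)}\bigg)<e^{cn/m^2}.\qedhere
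\]
\end{proof}

Every $X$-admissible function $\Phi$ satisfies
\begin{equation}\label{A.2}
\liminf_{t\to\infty}\Phi(t)=0,\qquad\Phi\ge1\text{ on }(0,1).
\end{equation}
The first property follows from $\cI(\Phi)<\infty$. For the second, take $t_0\in(0,1)$ and points $t_1,\dots,t_{m+1}$ at which $\Phi$ is as small as we wish. Give these points equal weights, and take $\theta_0$ so small that \eqref{5.7} holds.

\begin{lemma}\label{lA.2}
Let $n\ge2$ and let $\Phi$ be $K$-admissible. Then
$$\cI(\Phi)\ge1+10^{-3}\min\{1,n/m^2\}.$$
Moreover, $\cI(\Phi)\ge e-o(1)$ as $n/m^2\to\infty$, uniformly in $\Phi$.
\end{lemma}
\begin{proof}
We use the variable $v=1-1/t<1$ and write $\widetilde\Phi(v)=\Phi(t)$. By \eqref{A.2}, the function $G=\widetilde\Phi-\chi_{(-\infty,0)}$ is nonnegative, and
\begin{equation}\label{A.3}
E:=\cI(\Phi)-1=\gamma\int_{-\infty}^1G(v)(1-v)^{-\gamma-1}\,dv .
\end{equation}
Let $\alpha_\pm>0$ and $\delta=8m^2(\alpha_-+\alpha_+)<1$, and let $\theta_-,\theta_+,\theta_*>0$ have sum one. We claim that
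\begin{equation}\label{A.4}
\frac{\alpha_+}{\theta_+}+\frac{\delta(\alpha_-+\alpha_+)}{\theta_*}<(1-\delta)\frac{\alpha_-}{\theta_-}
\end{equation}
implies
\begin{equation}\label{A.5}
(1-\theta_-)\widetilde\Phi(-\alpha_-)+(1-\theta_+)\widetilde\Phi(\alpha_+)\ge1-8m^2E/n .
\end{equation}

For $\sigma\in[1/2,1]$, define the Chebyshev polynomial $Y$ of degree $m$ by $Y(\sigma\sin^2\varphi)=\cos(2m\varphi)$. Its zeros are $z_j=\sigma\sin^2((2j-1)\pi/(4m))$, $1\le j\le m$, and
$$
Y(v)=\prod_j\Big(1-\frac v{z_j}\Big),\qquad\sum_j\frac1{z_j}=\frac{2m^2}\sigma\le4m^2,\qquad|Y'(z_j)|\ge\frac m{(\sigma z_j)^{1/2}} .
$$
The mean of $\sum_j\widetilde\Phi(z_j)$ over $\sigma\in[1/2,1]$ is at most $4m^2\int_0^1G\,dv$. By \eqref{A.3}, we can therefore fix $\sigma$ with $\sum_j\widetilde\Phi(z_j)\le8m^2E/n$.

As nodes in Definition \ref{d5.3} we take the points corresponding to the $m+2$ zeros of $Z(v)=(v+\alpha_-)(v-\alpha_+)Y(v)$. One has $t-t'=tt'(v-v')$ and $t^{-2m}p_K(t)=1-(1-v)^m\le mv$. So \eqref{5.7} holds if
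\begin{equation}\label{A.6}
\sum_{Z(z)=0}\frac{z}{\theta(z)\,Z'(z)^2}<0,
\end{equation}
where $\theta(z)$ is the weight of the node $z$. Put $w_j=z_j^{1/2}/|Z'(z_j)|$ and $w=\sum_jw_j$. We choose $\theta(\pm\alpha_\pm)=\theta_\pm$ and $\theta(z_j)=\theta_*w_j/w$.

With $\varkappa=1-4m^2\alpha_+$, one has $(z_j+\alpha_-)(z_j-\alpha_+)\ge\varkappa z_j^2$. Hence $w_j\le\sigma^{1/2}/(\varkappa mz_j)$ and $w^2\le8m^2/\varkappa^2$. Also $Y(\alpha_+)\ge\varkappa$ and $Y(-\alpha_-)\le e^{4m^2\alpha_-}$. The sum in \eqref{A.6}, multiplied by $\varkappa^2(\alpha_-+\alpha_+)^2$, is thus at most
$$
\frac{\alpha_+}{\theta_+}+\frac{\delta(\alpha_-+\alpha_+)}{\theta_*}-\varkappa^2e^{-8m^2\alpha_-}\frac{\alpha_-}{\theta_-}.
$$
Since $\varkappa^2e^{-8m^2\alpha_-}\ge1-\delta$, this is negative under \eqref{A.4}. Admissibility now gives \eqref{A.5}.

For the first assertion let $\alpha_0=(80\max\{m^2,n\})^{-1}$, and take
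$$
\alpha_-=\alpha\in(0,\alpha_0),\quad\alpha_+=\alpha/4,\quad\theta_-=1/2,\quad\theta_+=\theta_*=1/4 .
$$
Then $\delta\le1/8$, and \eqref{A.4} reduces to the true inequality $1+5\delta<2(1-\delta)$. Hence
$$
\tfrac12G(-\alpha)+\tfrac34G(\alpha/4)+8m^2E/n\ge\tfrac12 .
$$
The weight in \eqref{A.3} is at least $1/2$ on $(-\alpha_0,0)$ and at least $1$ on $(0,1)$. Averaging over $\alpha$ therefore gives $3E/(\gamma\alpha_0)+8m^2E/n\ge1/2$, and so $E\ge\min\{1,n/m^2\}/976$.

For the second assertion we may assume $E\le2$. Fix $0<\varepsilon<1/2$. For $x\in[2\varepsilon,1/\varepsilon]$ and $y\in[\varepsilon,1]$ take
$$
\alpha_-=\frac x\gamma,\quad\alpha_+=\frac y\gamma,\quad\theta_-=\frac{x-\varepsilon y}{x+y},\quad\theta_+=\frac y{x+y},\quad\theta_*=\frac{\varepsilon y}{x+y}.
$$
As $n/m^2\to\infty$ one has $\delta\to0$, so eventually \eqref{A.4} holds for all these $x,y$. Thus
$$
(1+\varepsilon)\,y\,\widetilde\Phi(-x/\gamma)+x\,\widetilde\Phi(y/\gamma)\ge(1-o(1))(x+y).
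$$
Multiply by $e^{y-x}$ and integrate. Since $\int_0^1ye^y\,dy=\int_0^\infty xe^{-x}\,dx=1$, and $(1-z/\gamma)^{-\gamma-1}\to e^z$ locally uniformly, we get
$$
(1+\varepsilon+o(1))\,\cI(\Phi)\ge\int_{2\varepsilon}^{1/\varepsilon}\!\int_\varepsilon^1(x+y)e^{y-x}\,dy\,dx .
$$
The right-hand side tends to $e$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{lA.3}
Let $m=1$. If $\Phi$ is $K$-admissible, then $\Phi\ge\Psi_\beta$ on $(0,\infty)$ for some $\beta$. If $\Phi$ is $F$-admissible, then $\cI(\Phi)\ge(1+2/n)^{n/2}$.
\end{lemma}
\begin{proof}
Let $0<t_0<s<t_1$ with $s<1$, and put
$$
\mu_0=\frac{t_1-s}{t_1-t_0},\qquad\mu_1=\frac{s-t_0}{t_1-t_0},\qquad r_0=\frac{(s-t_0)(t_1-s)}{s(1-s)} .
$$
For $0<r<1$ take $\theta_0=(1-r)\mu_1$, $\theta_1=(1-r)\mu_0$, and $\theta_2=r$. As $t_2\to\infty$, the sum in \eqref{5.7}, multiplied by $t_2^2$, tends to
$$
\frac1r-\frac{1-r_0}{(1-r)r_0}\quad\text{if }X=K,\qquad\frac{s-1}{(1-r)(s-t_0)(t_1-s)}\quad\text{if }X=F .
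$$
The first limit is negative for $r>r_0$, and the second for all $r$. In these cases, letting $t_2\to\infty$ along a sequence with $\Phi(t_2)\to0$ gives
\begin{equation}\label{A.7}
(\mu_0+r\mu_1)\Phi(t_0)+(\mu_1+r\mu_0)\Phi(t_1)\ge1 .
\end{equation}

Let $X=K$. Then \eqref{A.7} holds with $r=r_0$: by continuity if $r_0<1$, and by \eqref{A.2} if $r_0\ge1$. The two coefficients are then $\mu_0k_s(t_0)$ and $\mu_1k_s(t_1)$. For $g=k_s\Phi-1$ this means
$$
-\frac{g(t_1)}{t_1-s}\le\frac{g(t_0)}{s-t_0},\quad0<t_0<s<t_1 .
$$
Choose $\beta(s)$ between the supremum of the left-hand side and the infimum of the right-hand side. Then $k_s(t)\Phi(t)\ge1-\beta(s)(t-s)$ for all $t>0$. Doing this for every $s\in(0,1)$ gives $\Phi\ge\Psi_\beta$.

Let $X=F$. In \eqref{A.7} take $t_0<1<t_1$, let $r\downarrow0$, and then let $s\uparrow1$. The same argument, with $g=\Phi-1$ and $s=1$, gives $\Phi(t)\ge[1-\beta(t-1)]_+$ for some number $\beta$. Since $\cI(\Phi)<\infty$, one has $\beta>0$, and \eqref{A.1} completes the proof.
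\end{proof}

\end{document}
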